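\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\BAlg}{\mathbf{BAlg}}
\newcommand{\IAlg}{\mathbf{IAlg}}
\newcommand{\KKb}{\mathbf{KK}^{\mathrm{born}}}
\newcommand{\kkb}{\mathbf{kk}^{\mathrm{born}}}
\newcommand{\KKi}{\mathbf{KK}^{\mathrm{ind}}}
\newcommand{\kk}{\mathbf{kk}}
\newcommand{\KD}{\mathbf K^{\mathrm{diff}}}
\newcommand{\id}{\mathrm{id}}
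\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Sub}{Sub}

\begin{document}

\title[A tensor product on bivariant $K$-theory]{A tensor product on bivariant $K$-theory\\ for bornological algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Datta and Mukherjee constructed a presentable stable $\infty$-category $\KKb$ that is universal for homology theories of bornological algebras preserving countable unions. They left open whether it is symmetric monoidal. We construct a presentably symmetric monoidal stable $\infty$-category $\KKi$ that is universal for theories preserving arbitrary directed unions, and identify it with the localising subcategory of $\KKb$ generated by the algebras of countable type. Its tensor product is a derived form of the completed projective tensor product, and the two agree when one factor has the approximation property. A random construction of commutative algebras shows that the underived tensor product descends to neither category.
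\end{abstract}

\maketitle

\section{Introduction}

This article concerns the multiplicative structure of bivariant $K$-theory for bornological algebras. Cuntz, Meyer and Rosenberg \cite{CMR} defined such a theory as a triangulated category. Datta and Mukherjee \cite[Theorem 1.1 and \S4.4]{DM} supplied it with colimits. They constructed a functor $\kkb\colon\BAlg_\kappa\to\KKb$ from algebras of cardinality less than $\kappa$ to a presentable stable $\infty$-category. It is initial among functors that are smoothly homotopy invariant, excisive and stable, and that preserve \emph{countable} filtered colimits with \emph{injective} structure maps. They single out a symmetric monoidal structure as the feature that $\KKb$ lacks, and obtain one only for strongly nuclear algebras.

We construct a tensor product without any nuclearity hypothesis, and at the same time remove the countability and weaken the injectivity. Let $\BAlg\supset\BAlg_\kappa$ consist of the algebras whose \emph{bounded subsets} have cardinality less than $\kappa$. It contains every Fr\'echet algebra with the precompact bornology. The stabilisation $\cK$ may be either of the two used in \cite{DM}. An algebra has \emph{countable type} if its bornology has a countable base.

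\begin{theorem}\label{thm:main}
There are a presentably symmetric monoidal stable $\infty$-category $\KKi$ and a lax symmetric monoidal functor $\kk\colon\BAlg\to\KKi$ with the following properties.
\begin{enumerate}
\item The functor $\kk$ is initial among functors to cocomplete stable $\infty$-categories that are smoothly homotopy invariant, excisive and $\cK$-stable, and preserve all filtered colimits with injective structure maps.
\item The unit is $\kk(\C)$. The map $\mu_{A,B}\colon\kk(A)\otimes\kk(B)\to\kk(A\hot B)$ is an equivalence if $A$ or $B$ has the approximation property, if both are Fr\'echet algebras, or if both are Banach algebras with the norm bornology.
\item The functor $\kk$ extends to a symmetric monoidal functor on ind-Banach algebras that preserves all filtered colimits and is excisive for locally split extensions. In particular, $\kk$ preserves every countable filtered colimit that is also a colimit of the underlying vector spaces, whatever the structure maps.
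\item The canonical functor $r\colon\KKb\to\KKi$ has a fully faithful left adjoint. Its image is the localising subcategory generated by the algebras of countable type.
\end{enumerate}
\end{theorem}

By (4), the two categories have the same mapping spectra out of $\C$, and more generally out of any algebra of countable type. Hence $\KKi(\C,A)$ is the diffeotopy $K$-theory $\KD(\cK\hot A)$ for $A\in\BAlg_\kappa$, by \cite[Theorem 1.3]{DM}.

A universal theory for ind-Banach algebras is easy to write down, by localising presheaves as in \cite{BGT,Bunke}, and it is symmetric monoidal for formal reasons. The work lies in showing that it is also universal for bornological algebras. For this we prove that the polynomial loop algebra of any bornological algebra is a union of subalgebras that are direct sums of Banach spaces. This is in the spirit of the theorem of Loring and Shulman that cones of separable $C^*$-algebras are inductive limits of projective ones \cite{LS}. The use of ind-Banach algebras and locally split extensions comes from local cyclic homology \cite{Pu,Meyer}.

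One would like $\mu_{A,B}$ to be an equivalence for all $A$ and $B$. This is false, and the failure is visible in $K$-theory, so that no other construction compatible with $K$-theory can avoid it.

\begin{theorem}\label{thm:nogo}
There are commutative unital algebras $B$ and $A_0\subset A_1\subset\cdots$ of countable type such that, for $A=\bigcup A_n$, the map
\[
\colim_n\pi_0\KD(\cK\hot B\hot A_n)\longrightarrow\pi_0\KD(\cK\hot B\hot A)
\]
is not injective. The map $\mu_{B,A}$ is not an equivalence. Neither $\KKb$ nor $\KKi$ has a presentably symmetric monoidal structure for which its universal functor is symmetric monoidal with respect to $\hot$.
\end{theorem}

Failure of the approximation property gives nonzero elements of a completed tensor product that die when one factor is enlarged. We construct such an element which is an \emph{idempotent of trace one}. The method adapts Davie's random version \cite{Davie} of Enflo's counterexample \cite{Enflo}, and the idempotent plays a role like that of the ghost projections in \cite{HLS}.

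Finally, the other two restrictions in Theorem~\ref{thm:main} cannot be dropped.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item An excisive functor from $\BAlg$ to a cocomplete stable $\infty$-category that preserves all countable filtered colimits is zero.
\item No functor from the category of all bornological algebras to a presentable stable $\infty$-category has the universal property in Theorem~\ref{thm:main}(1), or its countable version.
\end{enumerate}
\end{theorem}

We do not decide whether the tensor product extends from the subcategory in Theorem~\ref{thm:main}(4) to all of $\KKb$. By Theorem~\ref{thm:nogo}, such an extension could not make $\kkb$ symmetric monoidal.

\section{Background on bornological and ind-Banach algebras}

Algebras are complex and need not be unital, and bornologies are convex and complete. Fr\'echet spaces carry the precompact bornology unless stated otherwise. For a complete bounded disk $S\subset V$, we write $V_S$ for the Banach space that it spans, with its norm bornology. A \emph{subalgebra} is an injective bounded homomorphism, and a \emph{union} is a filtered colimit with injective structure maps. We fix a regular cardinal $\kappa>2^{\aleph_0}$ such that $\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$, for example $\kappa=(2^{\aleph_0})^+$.

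\subsection{Dissection and tensor products}
Let $\cV$ be the ind-completion of the category of Banach spaces of cardinality less than $\kappa$. It is locally finitely presentable, so filtered colimits commute with finite limits. The projective tensor product extends to a tensor product $\boxtimes$ on $\cV$ that preserves filtered colimits in each variable. The category $\IAlg$ of \emph{ind-Banach algebras} consists of the algebras for the finitary monad $TV=\bigoplus_{n\ge1}V^{\boxtimes n}$. It is again locally finitely presentable, with limits and filtered colimits computed in $\cV$.

An object of $\cV$ is \emph{reduced} if it is a filtered colimit of Banach spaces along injective maps. A directed system $(X_i)$ represents a reduced object if and only if, for each $i$, the kernels of $X_i\to X_j$ are eventually constant in $j$. Subobjects and direct sums of reduced objects are reduced.

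The dissection functor $V\mapsto(V_S)_S$ is fully faithful, and its left adjoint, the separated colimit, is symmetric monoidal \cite[Theorem 1.139]{Meyer}. Dissection preserves kernels and unions, and its essential image consists of the reduced objects. We use it to regard $\BAlg$ as a full subcategory of $\IAlg$. The inclusion is lax symmetric monoidal, and $V\boxtimes W\to V\hot W$ is invertible exactly when $V\boxtimes W$ is reduced. This holds, for instance, if $V$ and $W$ are direct sums of Banach spaces.

A morphism $E\to R$ in $\cV$ is \emph{locally split} if every map from a Banach space to $R$ lifts to $E$. Such morphisms are closed under composition, pullback and filtered colimits. Pulling back along the maps from Banach spaces to $R$ writes a locally split extension as a filtered colimit of split ones in $\cV$; compare \cite{MeyerEx}. Hence $V\boxtimes-$ preserves locally split extensions.

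\begin{definition}
A bornological space $V$ has the \emph{approximation property} if every complete bounded disk $S$ lies in another one, $S'$, such that $V_S\to V_{S'}$ is a limit of bounded finite-rank operators, uniformly on compact sets.
\end{definition}

Nuclear spaces have this property, as do Banach spaces with Grothendieck's approximation property and the norm bornology. So does a Fr\'echet space with Grothendieck's approximation property. Indeed, let $(\|\cdot\|_k)$ be an increasing defining sequence of seminorms, and choose finite-rank operators $f_k$ with $\|v-f_kv\|_k\le4^{-k}$ for $v\in S$. Then take for $S'$ the closed disked hull of the precompact set $S\cup\bigcup_k2^k(1-f_k)S$.

The next lemma is essentially contained in \cite[Chapter 1]{Meyer}.

\begin{lemma}\label{lem:AP}
\begin{enumerate}
\item If $V$ has the approximation property, then $V\boxtimes W$ is reduced for every bornological space $W$, and $V\hot-$ preserves injective maps and unions.
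\item If $V$ and $W$ are Fr\'echet spaces, then $V\boxtimes W$ is reduced.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $S\subset S'$ as in the definition. Let $Y\to Y'$ be an injective map of Banach spaces, and suppose that $u\in V_S\hot Y$ vanishes in $V_{S''}\hot Y'$ for some $S''\supset S$. Then $(1\otimes\psi)u=0$ in $V_S$ for every bounded functional $\psi$ on $Y'$. These functionals separate the points of $Y$, so $(\varphi\otimes1)u=0$ for every bounded functional $\varphi$ on $V_S$. Hence $(f\otimes1)u=0$ for all finite-rank $f\colon V_S\to V_{S'}$. Write $u=\sum\lambda_iv_i\otimes y_i$ with $(\lambda_i)\in\ell^1$, $v_i\to0$ and $(y_i)$ bounded. Approximating on the compact set $\{v_i\}\cup\{0\}$ shows that $u$ vanishes in $V_{S'}\hot Y$. All the assertions follow.

(2) A Fr\'echet space is a countably directed union of separable Banach spaces, so $V\boxtimes W$ is a countably directed system of separable Banach spaces. A countably directed family of closed subspaces of a separable Banach space has a largest member. Thus the kernels are eventually constant.
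\end{proof}

\subsection{Homology theories}
Let $\cK$ be either the algebra $\cK_{\mathcal S}$ of smooth compact operators or $\cK_{\mathcal S}\hot\cL^1$. Replacing $\cL^1$ by another Schatten ideal $\cL^p$, $1\le p<\infty$, does not change the theory; see \cite[Corollary 7.4]{CMR} and \cite[\S3.2]{DM}. Let $\iota\colon\C\to L$ denote the unit if $L=C^\infty[0,1]$, and the corner embedding if $L=\cK$. Both algebras $L$ have the approximation property, so $L\boxtimes A=L\hot A$ for $A\in\BAlg$.

\begin{definition}
Let $\cD$ be a cocomplete stable $\infty$-category. A functor $F\colon\BAlg\to\cD$ is a \emph{homology theory} if
\begin{enumerate}
\item it is excisive: $F(0)\simeq0$, and $F$ sends extensions with a bounded linear section to cofibre sequences;
\item it inverts $\iota\otimes\id\colon A\to L\hot A$ for $L=C^\infty[0,1]$ and $L=\cK$;
\item it preserves unions.
\end{enumerate}
A \emph{homology theory on $\IAlg$} is defined in the same way, using locally split extensions, $\boxtimes$, and all filtered colimits.
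\end{definition}

The universal property of $\KKb$ is that colimit-preserving functors $\KKb\to\cD$ are equivalent to functors $\BAlg_\kappa\to\cD$ that satisfy (1) and (2) and preserve countable unions.

\begin{lemma}\label{lem:stab}
\begin{enumerate}
\item The maps $\id\otimes\iota$ and $\iota\otimes\id\colon\cK\to\cK\hot\cK$ are smoothly homotopic.
\item If $H$ is smoothly homotopy invariant and $M_2$-stable, then $H(\cK\hot-)$ is $\cK$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
These are the usual rotation arguments. We have $\cK=V\hot V$ with $V=\mathcal S(\N)$ or $V=\mathcal S(\N)\hot\ell^2$. The product is defined by the standard bilinear pairing on $V$, and $\iota(1)=\xi\otimes\xi$ for the first basis vector $\xi$. A bounded linear map $f$ that preserves pairings induces a homomorphism $f\otimes f$.

For (1), use the maps $V\to V\hot V$ with $\xi\mapsto\xi\otimes\xi$ and $v\mapsto\cos t\,(v\otimes\xi)+\sin t\,(\xi\otimes v)$ for $v\perp\xi$.

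For (2), let $f_0,f_1$ be pairing-preserving maps with the same source and target. The path $\cos t\,f_0\oplus\sin t\,f_1$ shows that they induce homotopic maps under $H(-\hot A)$. Reindexing the standard bases gives a pairing-preserving map $V\hot V\to V$. It therefore induces an inverse of the map induced by $v\mapsto v\otimes\xi$.
\end{proof}

For unital $A$, diffeotopy $K$-theory is $\KD(A)=|\mathbf K(C^\infty(\Delta^\bullet,A))|$, where $\mathbf K$ is nonconnective algebraic $K$-theory. The definition extends to all $A$ by unitalisation. This functor is smoothly homotopy invariant and excisive, and it preserves unions \cite[Theorem 6.2]{DM}. It inherits $M_2$-stability from $\mathbf K$.

\begin{lemma}\label{lem:trace}
The functor $\KD(\cK\hot-)$ is a homology theory. If $p\in A$ is an idempotent and $\tau(p)\ne0$ for some bounded trace $\tau$, then the class of $\iota(1)\otimes p$ in $\pi_0\KD(\cK\hot A)$ is nonzero.
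\end{lemma}

\begin{proof}
The first claim follows from Lemmas~\ref{lem:AP} and~\ref{lem:stab}. For the second we use the Chern character, as in \cite[\S4]{CT}. Let $\mathbf{HP}$ denote periodic cyclic homology formed with $\hot$, which is smoothly homotopy invariant \cite[Chapter 4]{Meyer}. The Goodwillie--Jones character, followed by completion of the tensor products, gives
\[
\KD(R)\to|\mathbf{HP}(C^\infty(\Delta^\bullet,R))|\simeq\mathbf{HP}(R)
\]
for unital $R$. A bounded trace on $R$ defines a functional on $\pi_0\mathbf{HP}(R)$, whose value on the character of an idempotent is the trace of that idempotent. Apply this to $R=(\cK\hot A)^+$ and $\mathrm{Tr}\otimes\tau$.
\end{proof}

\section{Locally split extensions and filtered colimits}

Throughout this section, $F\colon\BAlg\to\cD$ is a homology theory. We show that it extends uniquely to $\IAlg$. Put $s=t(1-t)$ and $\m=s\C[t]$, with the fine bornology.

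\begin{lemma}\label{lem:loop}
For every $A\in\BAlg$, the algebra $A\otimes\m$ is a union of subalgebras whose underlying bornological spaces are direct sums of Banach spaces.
\end{lemma}

\begin{proof}
We have $\m=\bigoplus_{n\ge1}s^n(\C\oplus\C t)$. Let $\mathbf S=(S_n)_{n\ge1}$ be an increasing sequence of complete bounded disks in $A$ with $S_iS_j\subset S_{i+j}$. Since $t^2=t-s$, the space
\[
A[\mathbf S]=\bigoplus_{n\ge1}A_{S_n}\otimes s^n(\C\oplus\C t)
\]
is a subalgebra of $A\otimes\m$. Such sequences can be chosen recursively so that they dominate any given sequence of bounded sets. Hence they form a directed set. A bounded subset of $A\otimes\m$ involves finitely many summands and a bounded set of coefficients, so it is bounded in some $A[\mathbf S]$.
\end{proof}

\begin{proposition}\label{prop:exc}
The functor $F$ sends locally split extensions in $\BAlg$ to cofibre sequences.
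\end{proposition}

\begin{proof}
Let $I\to E\to A$ be locally split, and let $E_{\mathbf S}$ be the pullback of $E\otimes\m\to A\otimes\m$ to $A[\mathbf S]$. The extension $I\otimes\m\to E_{\mathbf S}\to A[\mathbf S]$ has a bounded linear section, because each Banach summand of $A[\mathbf S]$ lifts. The union of these extensions is $I\otimes\m\to E\otimes\m\to A\otimes\m$. Therefore $F$ sends the latter to a cofibre sequence.

For any algebra $D$, evaluation at $1$ gives a linearly split extension $D\otimes\m\to D\otimes t\C[t]\to D$. Its middle term is smoothly contractible, by $f(t)\mapsto f(ut)$ with $u\in[0,1]$. Thus $F(D)\simeq\Sigma F(D\otimes\m)$ naturally in $D$, and the proposition follows.
\end{proof}

For $R\in\IAlg$, put $P(R)=\bigoplus_{X\to R}X$. The sum runs over all maps to $R$ from a fixed skeleton of the Banach spaces of cardinality less than $\kappa$. The tensor algebra $TP(R)$ is a direct sum of Banach spaces, and the canonical homomorphism
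\[
q_R\colon TP(R)\to R
\]
is locally split. Its kernel $Q(R)$ is reduced. The functors $TP$ and $Q$ take values in $\BAlg$. As functors to $\IAlg$ they preserve filtered colimits, because Banach spaces are compact in $\cV$.

\begin{proposition}\label{prop:colim}
Let $(A_i)$ be a filtered diagram in $\BAlg$ whose colimit $A$ in $\IAlg$ is reduced. Then $\colim F(A_i)\to F(A)$ is an equivalence.
\end{proposition}

\begin{proof}
We may assume that the index category is a directed set. Put $E_i=T\bigl(\bigoplus_{j\le i}P(A_j)\bigr)$, and let $N_i$ be the kernel of the locally split map $E_i\to A_i$. The systems $(E_i)$ and $(N_i)$ have injective structure maps. Their unions form a locally split extension $N\to E\to A$. Proposition~\ref{prop:exc} gives
\[
\colim F(A_i)\simeq\colim\cofib\bigl(F(N_i)\to F(E_i)\bigr)\simeq\cofib\bigl(F(N)\to F(E)\bigr)\simeq F(A).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:ext}
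For every cocomplete stable $\cD$, restriction is an equivalence from $\cD$-valued homology theories on $\IAlg$ to those on $\BAlg$.
\end{theorem}

\begin{proof}
Call a locally split homomorphism $q\colon E\to R$ with $E\in\BAlg$ a \emph{presentation} of $R\in\IAlg$. Presentations form a full subcategory of the arrow category. On it we have the functor
\[
c(q)=\cofib\bigl(F(\ker q)\to F(E)\bigr).
\]
Define $\widetilde F(R)=c(q_R)$.

We first show that $c(q)\simeq\widetilde F(R)$ naturally in $q$. Let $q'\colon E'\to R$ and $q\colon E\to R$ be presentations, and let $E'\to E$ be a locally split map over $R$. Then $\ker q'\to\ker q$ is locally split and has the same kernel as $E'\to E$. By Proposition~\ref{prop:exc}, $c(q')\to c(q)$ is an equivalence. Now apply this to the natural zigzag
\[
E\longleftarrow E\times_RTP(R)\longrightarrow TP(R),
\]
whose middle term is reduced, being a subobject of $E\oplus TP(R)$. Consequently, we may compute $\widetilde F$ on a diagram by choosing any lift of it to presentations.

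Next we check that $\widetilde F$ is a homology theory. Clearly $\widetilde F(0)\simeq0$. It preserves filtered colimits by Proposition~\ref{prop:colim}, applied to the values of $TP$ and $Q$. For $L=C^\infty[0,1]$ or $\cK$, the map $R\to L\boxtimes R$ lifts to the map of presentations $q_R\to L\boxtimes q_R$. The functor $c$ inverts this map, because $F$ inverts $TP(R)\to L\hot TP(R)$ and $Q(R)\to L\hot Q(R)$.

For excision, let $I\to E\to R$ be locally split. Put $E_0=TP(E)$, $M=Q(E)$ and $N=\ker(E_0\to R)$. The square formed by $I,E,0,R$ lifts to the presentations $N\to I$, $E_0\to E$, $N\to0$, $E_0\to R$. The functor $c$ sends this square to the sequence
\[
\cofib(FM\to FN)\to\cofib(FM\to FE_0)\to\cofib(FN\to FE_0).
\]
This is a cofibre sequence by the pasting law for pushouts.

Finally, let $G$ be a homology theory on either category. The map
\[
\cofib\bigl(G(Q(R))\to G(TP(R))\bigr)\to G(R)
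\]
is natural in $G$ and $R$. It is an equivalence, by definition on $\IAlg$ and by Proposition~\ref{prop:exc} on $\BAlg$. Hence $F\mapsto\widetilde F$ is inverse to restriction.
\end{proof}

\section{Bivariant $K$-theory and its symmetric monoidal structure}

\subsection{The category $\KKi$}
The following construction uses the standard procedure for universal invariants; compare \cite{BGT,Bunke}.

\begin{proposition}\label{prop:univ}
There are a presentably symmetric monoidal stable $\infty$-category $\KKi$ and a symmetric monoidal homology theory $\kk\colon(\IAlg,\boxtimes)\to\KKi$ with the following property. For every cocomplete stable $\cD$, restriction along $\kk$ identifies colimit-preserving functors $\KKi\to\cD$ with homology theories $\IAlg\to\cD$.
\end{proposition}

\begin{proof}
Choose a regular cardinal $\lambda$ such that the subcategory $\IAlg^\lambda$ of $\lambda$-compact objects contains $\C$ and is closed under $\boxtimes$ \cite[Theorem 2.19]{AR}. Let $\mathcal P$ be the category of presheaves of spectra on $\IAlg^\lambda$, with Day convolution. The stable Yoneda functor extends to a symmetric monoidal functor $y\colon\IAlg\to\mathcal P$ preserving $\lambda$-filtered colimits \cite[\S4.8.1]{HA}. Restriction along $y$ identifies colimit-preserving functors $\mathcal P\to\cD$ with functors $\IAlg\to\cD$ that preserve $\lambda$-filtered colimits.

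The locally split homomorphisms are those with the right lifting property against the maps $0\to TX$, for $X$ a Banach space in $\cV$. They therefore form a small-injectivity class in the arrow category, which is accessible and accessibly embedded \cite[Proposition 4.7]{AR}. So there is a set $\mathcal E$ of locally split extensions such that every locally split extension is a filtered colimit of members of $\mathcal E$.

Let $\KKi$ be the Bousfield localisation of $\mathcal P$ at all shifts of the following maps:
\begin{enumerate}
\item $\colim_{R'\to R}y(R')\to y(R)$ for $R\in\IAlg^\lambda$, where $R'$ runs over the finitely presentable algebras mapping to $R$;
\item $y(R)\to y(L\boxtimes R)$ for $R\in\IAlg^\lambda$ and $L=C^\infty[0,1]$ or $\cK$;
\item $0\to y(0)$, and $y(E)\sqcup_{y(I)}y(0)\to y(R)$ for $I\to E\to R$ in $\mathcal E$.
\end{enumerate}
Let $\kk$ be the composite of $y$ with the localisation. A colimit-preserving functor on $\mathcal P$ inverts the maps (1) exactly when its restriction to $\IAlg$ is left Kan extended from the finitely presentable objects, that is, preserves all filtered colimits. In that case, inverting (2) and (3) is equivalent to the other axioms. This proves the universal property.

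For each $R$, the functor $R\boxtimes-$ preserves filtered colimits and locally split extensions, and commutes with $L\boxtimes-$. Thus $\kk(R\boxtimes-)$ is a homology theory, which means that $y(R)\otimes-$ preserves local equivalences. The objects $y(R)$ generate $\mathcal P$, so the localisation is symmetric monoidal \cite[Proposition 2.2.1.9]{HA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)--(3)]
Restrict $\kk$ along the lax symmetric monoidal inclusion $\BAlg\subset\IAlg$. Part (1) follows from Theorem~\ref{thm:ext} and Proposition~\ref{prop:univ}. The map $\mu_{A,B}$ is induced by $A\boxtimes B\to A\hot B$, so (2) follows from Lemma~\ref{lem:AP}.

In (3), only the last assertion remains, and we may assume that the diagram is a sequence $(A_n)$. Let $A$ be its colimit in $\BAlg$, and let $X=(A_n)_S$. The kernel of $X\to A$ is closed. By hypothesis it is the union of the closed kernels of the maps $X\to A_m$, so by Baire's theorem it equals one of them. Hence the colimit in $\IAlg$ is reduced, and therefore equals $A$.
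\end{proof}

\begin{remark}
Lemma~\ref{lem:loop} gives a formula for the tensor product that involves only bornological algebras:
\[
\kk(A)\otimes\kk(B)\simeq\Sigma^2\colim_{\mathbf S,\mathbf S'}\kk\bigl(A[\mathbf S]\hot B[\mathbf S']\bigr).
\]
\end{remark}

\subsection{Relationship with $\KKb$}
Algebras of countable type lie in $\BAlg_\kappa$. Every $A\in\BAlg$ is the union of the directed set $\Sub(A)$ of its subalgebras of countable type. Indeed, any sequence of bounded sets is dominated by an increasing sequence of complete bounded disks with $S_nS_n\subset S_{n+1}$, and $\bigcup A_{S_n}$ is then such a subalgebra.

\begin{proposition}\label{prop:kan}
Let $F\colon\BAlg_\kappa\to\cD$ be excisive, smoothly homotopy invariant and $\cK$-stable, and suppose that it preserves countable unions. Let $F'\colon\BAlg\to\cD$ be the left Kan extension of its restriction to algebras of countable type. Then $F'$ is a homology theory.
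\end{proposition}

\begin{proof}
A homomorphism from an algebra of countable type factors through its image with the quotient bornology, which again has countable type. By cofinality, $F'(A)=\colim_{A'\in\Sub(A)}F(A')$. There is a natural map $F'\to F$ on $\BAlg_\kappa$, which is an equivalence on algebras of countable type.

Suppose that $A$ is the union of any directed family $(A_j)_{j\in J}$ of subalgebras of countable type. The unions over the countable directed subsets $J'\subset J$ are cofinal in $\Sub(A)$, and $J$ is the directed union of these subsets. Hence
\begin{equation}\label{eq:any}
F'(A)\simeq\colim_{J'}\,\colim_{j\in J'}F(A_j)\simeq\colim_{j\in J}F(A_j).
\end{equation}
Given an arbitrary union $A=\bigcup A_i$, apply \eqref{eq:any} to the pairs $(i,A')$ with $A'\in\Sub(A_i)$. This shows that $F'$ preserves unions.

Let $I\to E\to A$ have a bounded linear section $\sigma$. Consider increasing sequences of complete bounded disks $S_n\subset I$ and $T_n\subset A$ with $(S_n+\sigma T_n)^2\subset S_{n+1}+\sigma T_{n+1}$. Each such pair defines a linearly split subextension of countable type, and the given extension is the union of these. By \eqref{eq:any}, $F'$ is excisive.

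Let $L=C^\infty[0,1]$ or $\cK$. By Lemma~\ref{lem:AP}, $L\hot A$ is the union of the algebras $L\hot A'$ with $A'\in\Sub(A)$. We obtain a natural map
\[
\rho_A\colon F'(L\hot A)\simeq\colim_{A'}F'(L\hot A')\to\colim_{A'}F(L\hot A')\simeq\colim_{A'}F(A')=F'(A).
\]
It is left inverse to $F'(\iota_A)$, where $\iota_A=\iota\otimes\id_A$. For $L=C^\infty[0,1]$, every evaluation map induces $\rho_A$. Thus $F'$ identifies smoothly homotopic maps, and so it inverts the smooth homotopy equivalence $\iota_A$. For $L=\cK$, naturality of $\rho$ and Lemma~\ref{lem:stab}(1) give
\[
F'(\iota_A)\rho_A\simeq\rho_{\cK\hot A}F'(\id_\cK\otimes\iota_A)\simeq\rho_{\cK\hot A}F'(\iota_{\cK\hot A})\simeq\id.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
The restriction of $\kk$ to $\BAlg_\kappa$ induces the colimit-preserving functor $r$. Let $\mathcal C\subset\KKb$ be the localising subcategory in the statement. Apply Proposition~\ref{prop:kan} to $F=\kkb$. Then $F'$ takes values in $\mathcal C$ and induces a colimit-preserving functor $i\colon\KKi\to\mathcal C$.

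Since $\kk$ preserves unions, $rF'\simeq\kk$, and hence $ri\simeq\id$. The map $F'\to F$ induces a map $\varepsilon\colon ir\to\id$. It is an equivalence on the generators of $\mathcal C$, hence on $\mathcal C$. Thus $i$ is an equivalence onto $\mathcal C$. Moreover, $r\varepsilon$ is an equivalence on every $\kkb(A)$, hence everywhere. By the dual of \cite[Proposition 5.2.7.4]{HTT}, $ir$ is right adjoint to the inclusion of $\mathcal C$. Therefore $i$ is left adjoint to $r$.
\end{proof}

\section{The completed tensor product does not descend}

\subsection{Random functions on the Cantor group}
Let $G=\prod_{n\ge1}\Z/2$, with normalised Haar measure, and let $t_n$ be its $n$th basis vector. Let $\Gamma$ be the group of characters of $G$, and let $\Gamma_n$ consist of those that depend only on the first $n$ coordinates. Put $\cO_n=\operatorname{span}\Gamma_n$. Then $\cO=\bigcup\cO_n$ is the algebra of locally constant functions on $G$.

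\begin{lemma}\label{lem:random}
There are an integer $n_0$ and functions $f_n\in\cO_n$ of modulus one, for $n>n_0$, with the following property. Put $g_n(z)=f_n(z+t_n)$. Then
\[
\Bigl|\int_G\chi\prod_{n_0<m\le n}f_m^{a_m}g_m^{b_m}\Bigr|\le2^{-n/4}
\]
for all $n>n_0$, all $\chi\in\Gamma$, and all integers $a_m,b_m\in[-n,n]$ with $(a_n,b_n)\ne(0,0)$.
\end{lemma}

\begin{proof}
Suppose that $f_m$ has been chosen for $m<n$. Choose the $2^n$ values of $f_n$ independently and uniformly on the unit circle. The integral vanishes unless $\chi\in\Gamma_n$.

Fix $\chi\in\Gamma_n$ and the exponents, and group the points of $(\Z/2)^n$ into pairs $\{z,z+t_n\}$. The integral is then an average of $2^{n-1}$ independent random variables of modulus at most one. They have mean zero, because $f_n(z)$ and $f_n(z+t_n)$ are independent and $(a_n,b_n)\neq(0,0)$. By Hoeffding's inequality for the real and imaginary parts, the estimate fails with probability at most $4\exp(-2^{n/2-3})$.

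There are at most $2^n(2n+1)^{2n}$ choices of $\chi$ and the exponents. If $n_0$ is large, the total probability of failure is less than one for every $n>n_0$.
\end{proof}

Call a set $U$ with $\Gamma\subset U\subset\cO$ \emph{admissible} if, for each $k$, the set $U^k$ of $k$-fold products has uniformly bounded Fourier coefficients. The Fourier transform then gives bounded maps $\phi_k\colon\ell^1(U^k)\to\ell^\infty(\Gamma)$. Put
\[
\cO\langle U\rangle^{(k)}=\ell^1(U^k)/\ker\phi_k,\qquad
\cO\langle U\rangle=\bigcup_k\cO\langle U\rangle^{(k)}\subset\ell^\infty(\Gamma).
\]
This is a union of Banach spaces along contractive injections.

We claim that the products $\ell^1(U^k)\times\ell^1(U^l)\to\ell^1(U^{k+l})$ descend to the quotients. Any $u\in U^l$ is a finite linear combination of characters, so $\phi_{k+l}(cu)$ is a finite linear combination of translates of $\phi_k(c)$. Hence $\phi_k(c)=0$ implies $\phi_{k+l}(cu)=0$, and the claim follows by continuity.

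Thus $\cO\langle U\rangle$ is a commutative unital bornological algebra of countable type that contains $\cO$. Evaluation at the trivial character is a bounded trace on it, with value $1$ at the unit. An inclusion of admissible sets induces an injective bounded homomorphism.

\subsection{An idempotent that disappears}

\begin{proposition}\label{prop:idem}
There are commutative unital algebras $C$ and $D\subset D'$ of countable type, an idempotent $e\in C\hot D$, and a bounded trace $\tau$ on $C\hot D$, such that $\tau(e)=1$ and $e$ maps to zero in $C\hot D'$.
\end{proposition}

\begin{proof}
For $n>n_0$, put
\[
x_n=nf_n,\qquad y_n=ng_n^{-1},\qquad y_n'=f_n^{-1}.
\]
The sets $\Gamma\cup\{x_n,y_n\}_n$ and $\Gamma\cup\{y_n,y_n'\}_n$ are admissible. To see this, take a $k$-fold product from one of them which is not a character, and let $n$ be the largest index that occurs in it. The product is a scalar of size at most $n^k$ times a monomial as in Lemma~\ref{lem:random}. No cancellation of exponents can occur, so $(a_n,b_n)\ne(0,0)$. Its Fourier coefficients are therefore at most $n^k2^{-n/4}$ if $n\ge k$, and at most $k^k$ otherwise. This is bounded in $n$.

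Let $C$, $D$, $D'$ and $M$ be the algebras $\cO\langle U\rangle$ for which $U$ consists of $\Gamma$ together with, respectively,
\[
\{x_n\}_n,\qquad\{y_n\}_n,\qquad\{y_n,y'_n\}_n,\qquad\{x_n,y_n\}_n.
\]
Consider the idempotents $e_n=2^{-n}\sum_{\chi\in\Gamma_n}\chi\otimes\chi\in\cO\otimes\cO$. As a function on $G\times G$, $e_n$ is the indicator function of the pairs $(z,w)$ that agree in the first $n$ coordinates. Hence $(e_{n-1}-e_n)(z,w)=e_n(z+t_n,w)$. On the support of this difference we have $x_n(z)y_n(w)=n^2$. On the support of $e_n$ we have $x_n(z)y_n'(w)=n$. This gives two identities in $\cO\otimes\cO$:
\begin{align}
e_{n-1}-e_n&=n^{-2}\,2^{-n}\sum_{\chi\in\Gamma_n}\chi(t_n)\,\chi x_n\otimes\chi y_n,\label{eq:cauchy}\\
e_n&=n^{-1}\,2^{-n}\sum_{\chi\in\Gamma_n}\chi x_n\otimes\chi y_n'.\label{eq:null}
\end{align}

By \eqref{eq:cauchy}, $\|e_{n-1}-e_n\|\le n^{-2}$ in the Banach space $C^{(2)}\hot D^{(2)}$. So $e_n$ converges there to an element $e$. By continuity, $e^2=e$ holds in $C^{(4)}\hot D^{(4)}$. By \eqref{eq:null}, $\|e_n\|\le n^{-1}$ in $C^{(2)}\hot D'^{(2)}$, so $e$ maps to zero in $C\hot D'$.

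Finally, multiplication is a bounded homomorphism $C\hot D\to M$. It sends $e_n$ to its restriction to the diagonal, which is $1$. So it sends $e$ to $1$, and we let $\tau$ be the pullback of the trace on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
For a set $I$, let $\ell^\infty(I,D)$ be the algebra of bounded families in $D$, with the bornology of uniform boundedness. Let $B^{(k)}$ be the Banach space of sequences $(c_j)_{j\ge1}$ in $C^{(k)}$ with norm $\sup_jj^{-k}\|c_j\|<\infty$. Put
\[
B=\bigcup_kB^{(k)},\qquad A_n=(D')^n\times\ell^\infty(\{j:j>n\},D),\qquad A=\bigcup_nA_n.
\]
With coordinatewise products, these are commutative unital algebras of countable type. The maps $A_n\to A_{n+1}$ are injective because $D\to D'$ is.

Let $p_j$ be the image of $e$ under the $j$th coordinate embeddings of $C$ into $B$ and of $D$ into $A_0$. In $B^{(2)}\hot\ell^\infty(\N,D^{(2)})$ we have $\|p_j\|\le j^{-2}\|e\|$, so $p=\sum_jp_j$ converges there. The $p_j$ are orthogonal idempotents, and $p^2=p$ holds in $B^{(4)}\hot\ell^\infty(\N,D^{(4)})$. Thus $p$ defines a homomorphism $\C\to B\boxtimes A_0$.

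The element $p_j$ vanishes in $B\hot A_j$. Since $B\hot A$ is separated, $p$ vanishes in $B\hot A$. On the other hand, projecting both factors to coordinate $n+1$ gives a homomorphism $B\hot A_n\to C\hot D$ that sends $p$ to $e$.

Put $F=\KD(\cK\hot-)$. By Lemma~\ref{lem:trace} and Proposition~\ref{prop:idem}, the class of $p$ is nonzero in $\pi_0F(B\hot A_n)$ for every $n$. It is therefore nonzero in the colimit of these groups, while it is zero in $\pi_0F(B\hot A)$. This proves the first assertion.

The theory $F$ factors through colimit-preserving functors on both $\KKb$ and $\KKi$. It sends $\mu_{B,A}$ to the composite
\[
\widetilde F(B\boxtimes A)\simeq\colim_n\widetilde F(B\boxtimes A_n)\to\colim_nF(B\hot A_n)\to F(B\hot A).
\]
The class of $p$ lifts to the left-hand side, so this composite is not injective on $\pi_0$. Finally, if either universal functor were symmetric monoidal for a tensor product that preserves colimits, then $F(B\hot-)$ would preserve the union $A=\bigcup A_n$. We have just seen that it does not.
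\end{proof}

\section{The restrictions on colimits and cardinality}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Let $F$ be such a functor, and fix $A\in\BAlg$. Put $\Pi_n=\prod_{k>n}A$, with the projections as structure maps. Every element of $\Pi_0$ is a bornological limit of finitely supported sequences, so the colimit of $(\Pi_n)$ in $\BAlg$ is zero. Apply $F$ to the split extensions $A^n\to\Pi_0\to\Pi_n$ and pass to the colimit. This gives $\bigoplus_kF(A)\simeq F(\Pi_0)$.

Let $\nabla\colon F(\Pi_0)\to F(A)$ be the resulting fold map. Let $\Delta\colon A\to\Pi_0$ be the diagonal, $j$ the inclusion of the first coordinate, and $\sigma$ the right shift of $\Pi_0$. The homomorphisms $j$ and $\sigma\Delta$ are orthogonal, and their sum is $\Delta$. Moreover, $\nabla F(j)\simeq\id$ and $\nabla F(\sigma)\simeq\nabla$. Hence $\nabla F(\Delta)\simeq\id+\nabla F(\Delta)$, which forces $F(A)\simeq0$.
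\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Suppose that $u$ is such a functor, with target $\mathcal U$. By universality, the image of $u$ generates $\mathcal U$ as a localising subcategory. Since $\mathcal U$ is presentable, a set of algebras already generates it. Choose $\kappa$ so large that they all lie in $\BAlg_\kappa$. Then a map of homology theories that is an equivalence on $\BAlg_\kappa$ is an equivalence on all algebras. We construct a map for which this fails.

Let $I$ be a set of cardinality $\kappa$. The functor $\ell^\infty(I,-)$ preserves unions and linearly split extensions, and commutes with $M_2(-)$ and $C^\infty([0,1],-)$. By Lemmas~\ref{lem:AP} and~\ref{lem:stab},
\[
F(A)=\KD\bigl(\ell^\infty(I,\cK\hot A)\bigr)
\]
is a homology theory on all algebras.

Let $A^\flat$ denote $A$ with the bornology of its bounded subsets of cardinality less than $\kappa$. This is a complete bornology, by our assumptions on $\kappa$. The functor $A\mapsto A^\flat$ preserves unions and linearly split extensions. For $L=C^\infty[0,1]$ or $\cK$, the map $L\hot A^\flat\to(L\hot A)^\flat$ is injective by Lemma~\ref{lem:AP}. It is an isomorphism, because each element of a completed tensor product of Banach spaces involves only countably many vectors. Thus $A\mapsto F(A^\flat)$ is also a homology theory, and $F(A^\flat)\to F(A)$ is an equivalence for $A\in\BAlg_\kappa$.

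Now let $A=\ell^1(I)$, with the pointwise product and the norm bornology. Then $A^\flat$ is the union of the algebras $\ell^1(J)$ with $J\subset I$ and $|J|<\kappa$. Consider the idempotent $p=(\iota(1)\otimes\delta_i)_{i\in I}$ in $\ell^\infty(I,\cK\hot A)$. For $j\in I$, take the $j$th member of a family and evaluate it at $j$. This is a homomorphism to $\cK$ that sends $p$ to $\iota(1)$, whose class is nonzero by Lemma~\ref{lem:trace}. It vanishes on $\ell^\infty(I,\cK\hot\ell^1(J))$ whenever $j\notin J$. Hence the class of $p$ is not in the image of $\pi_0F(A^\flat)=\colim_J\pi_0F(\ell^1(J))$, a contradiction.

Both theories used here also satisfy the countable version of the axioms, so the same argument applies to that version.
\end{proof}

\end{document}
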